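\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Nearly Instance-Optimal Nearest Neighbor Search\\ in General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse navigable graphs are studied because they offer nearest neighbor search whose cost adapts to the dataset. We optimize this cost directly, against all algorithms that access the query through distance evaluations. For every $n$-point metric and every $c\ge1$, we give a deterministic polynomial-time algorithm that always returns a $c$-approximate nearest neighbor and evaluates $O(T\log n)$ distances. Here $T$ is the cost of the best randomized $c$-approximate algorithm designed for that dataset. The competitor may use unlimited time and space, and may ignore queries that are farther from the dataset than the present one. Nothing is lost in $c$, and the factor $\log n$ is optimal for deterministic polynomial-time algorithms unless $\mathrm P=\mathrm{NP}$. The proof characterizes $T$ by concentration of distances. The previous characterization, due to Krauthgamer and Lee, required $c<7/5$ and was tight only up to a polynomial.

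We also build a search tree of size $O(n^{1+\rho})$ with query time $O(T\log n)$ and approximation $O(c\log\log T)$, which is optimal for search trees. Finally, we show that $c=2$ is a sharp threshold. For $c<2$, greedy search on the sparsest navigable graph is nearly optimal among all algorithms in a bicriteria sense. At $c=2$, greedy search on every graph can be exponentially worse than the optimum.
\end{abstract}

\section{Introduction.}

In nearest neighbor search, we preprocess a set $P$ of $n\ge2$ points of a metric space. Given a query, we must find a point of $P$ whose distance to the query is at most $c$ times the smallest possible. Such a point is called a \emph{$c$-ANN}. No algorithm is fast on every metric: when all pairwise distances are equal, even locating a query that belongs to $P$ takes $\Omega(n)$ distance evaluations. Useful guarantees must therefore depend on the dataset. Graph-based methods such as HNSW~\cite{MY} and DiskANN~\cite{DiskANN} adapt well to real data, and much of their theory rests on the following notion.

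\begin{definition}[\cite{DiskANN,IX}]
Let $\alpha\ge1$. A directed graph on $(P,\sfd)$ is \emph{$\alpha$-navigable} if, whenever $s\ne t$, some out-neighbor $u$ of $s$ satisfies $\sfd(u,t)<\sfd(s,t)/\alpha$.
\end{definition}

\emph{Greedy search} evaluates the distances from the query to all out-neighbors of the current vertex and moves to the closest one, as long as this is a strict improvement. Ties are broken by a fixed order. Indyk and Xu~\cite{IX} proved that for fixed $\alpha>1$ and $\varepsilon>0$, greedy search on an $\alpha$-navigable graph reaches an $(\frac{\alpha+1}{\alpha-1}+\varepsilon)$-ANN in $O(\log\Delta)$ steps, where $\Delta\ge2$ bounds the aspect ratio of $P$.

To obtain guarantees for each individual dataset, Khanna, Padaki, and Waingarten~\cite{KPW} and Conway et al.~\cite{Conway} proposed computing the sparsest navigable graph, and showed that its approximability is $\Theta(\log n)$. Chen and Zhang~\cite{CZa} gave near-quadratic bicriteria algorithms (see also~\cite{Conway2}), and then a near-quadratic $O(\log n)$-approximation for every $\alpha$~\cite{CZb}.

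Sparsity, however, is a proxy for the cost of a search, and these results compare a navigable graph only with other navigable graphs. The natural benchmark is the best algorithm of any kind that relies only on the triangle inequality. This is the black-box model of Krauthgamer and Lee~\cite{KL}. We allow a set $X\supseteq P$ of $N$ reference points; the main case is $X=P$.

\begin{definition}\label{def:model}
Let $(X,\sfd)$ be a known finite metric space and let $P\subseteq X$. A \emph{query} is given by its distances to $X$, that is, by a function $q:X\to\mathbb R$ with
\begin{equation}\label{eq:query}
|q(u)-q(v)|\le\sfd(u,v)\le q(u)+q(v)\qquad\text{for all }u,v\in X.
\end{equation}
Write $q^\star=\min_{t\in P}q(t)$. An algorithm adaptively \emph{probes} points $u\in X$, learning $q(u)$, and returns a probed point of $P$. For $c\ge1$ and $r\in[0,\infty]$, let $\OPT_c(r)$ be the least $T$ such that some randomized algorithm with at most $T$ probes returns a $c$-ANN with probability at least $2/3$ on every query with $q^\star\le r$. Let $\OPT_c=\OPT_c(\infty)$.
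\end{definition}

The algorithm defining $\OPT_c(r)$ may depend arbitrarily on $X,P,\sfd,c,r$. Requiring the output to be probed costs at most one extra probe, and we have $1\le\OPT_c(r)\le n$.

For fixed $1<c<7/5$, Krauthgamer and Lee~\cite{KL} showed that $\OPT_c$ is polynomially related, up to logarithms, to the \emph{doubling constant} of $P$. This is the least $\lambda$ such that every ball of $P$ is covered by $\lambda$ balls of half the radius. They also showed that this characterization fails for coarser approximations.

A separate literature chooses probes (``pivots'') by heuristics, beginning with AESA~\cite{Vidal}; see~\cite{CNBM}. There, concentration of distances is a well-known obstacle, with lower bounds for particular classes of indexes and data distributions~\cite{Pestov,VP}. Hetland~\cite{Hetland} showed that finding the best pivots for a query known in advance is a dominating set problem. A search algorithm cannot compete with that benchmark, since in the equidistant example one probe suffices in hindsight. This leaves the following question.

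\begin{question}\label{question}
What determines the cost of nearest neighbor search on a given metric dataset? Can one efficient algorithm nearly match this cost on every dataset?
\end{question}

\subsection{Our Results.}

Our main theorem answers Question~\ref{question} for every approximation ratio, including exact search.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $(X,\sfd)$, $P$ and $c\ge1$, returns a $c$-ANN of every query $q$. It makes at most
\[
24\ceil{\ln n}\cdot\OPT_c(q^\star)
\]
probes and runs in time $O(Nn\cdot\OPT_c(q^\star))$.
\end{theorem}

The algorithm is told neither $q^\star$ nor the optimum, and the bound does not involve the aspect ratio. In particular, the theorem shows that randomization and unlimited computation together save at most a logarithmic factor in probes. The proof also determines $\OPT_c(r)$ within $O(\log n)$ by a geometric quantity (Corollary~\ref{cor:char}): a dataset is hard if and only if it has a subset on which distances concentrate.

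Theorem~\ref{thm:main} saves distance evaluations but does substantial work between them. Our second result makes the entire query fast, at the price of a bicriteria loss.

\begin{theorem}\label{thm:tree}
Let $1\le T\le n$ and $\rho>0$, and put
\[
\rho'=\min\{\rho,1\},\qquad
\delta=\min\Bigl\{\frac1{4T},\Bigl(\frac{\rho'}2\Bigr)^{1/\rho'}\Bigr\},\qquad
h=\ceil{\log_{1+\rho}\log_2(1/\delta)}.
\]
In deterministic time $O(Nn^{1+\rho}(h+\log n)\log n)$ one can build a data structure of size $O(n^{1+\rho})$ with query time $O(\delta^{-1}\log n)$, counting a probe as one step. For every query $q$ and every $c\ge1$ with $\OPT_c(2hq^\star)\le T$, it returns a $(1+2h(c+1))$-ANN.
\end{theorem}

Suppose that $\OPT_c\le T$. A fixed $\rho$ gives query time $O(T\log n)$ and ratio $O(c\log\log 4T)$. Taking $1+\rho=\log_2 4T$ gives the same query time and ratio $2c+3$ in quasi-polynomial space.

This extends Indyk's theorem for $\ell_\infty^d$~\cite{Indyk} to all metrics, with the optimal number of probes in place of the dimension. Indeed, for $P\subset\ell_\infty^d$ take reference points $u_i=Le_i$ with $L$ large. The point $p\in P$ minimizing $\max_i|q(u_i)-\sfd(u_i,p)|$ lies within $2q^\star$ of the nearest neighbor, so $\OPT_3\le d+1$.

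\begin{table}[ht]
\centering\small
\caption{Guarantees on an arbitrary metric dataset with $\OPT_c=T$. The constants $\rho,\varepsilon>0$ are arbitrary, and $c$ is fixed in the first and last rows.}
\vspace{3pt}
\begin{tabular}{llll}
\toprule
Range & Ratio & Cost & Reference\\
\midrule
$1<c<7/5$ & $c$ & $\mathrm{poly}(T,\log n)$ time & \cite{KL}\\
$c\ge1$ & $c$ & $O(T\log n)$ probes & Theorem~\ref{thm:main}\\
$c\ge1$ & $2c+3$ & $O(T\log n)$ time, $O(n^{\log_24T})$ space & Theorem~\ref{thm:tree}\\
$c\ge1$ & $O(c\log\log 4T)$ & $O(T\log n)$ time, $O(n^{1+\rho})$ space & Theorem~\ref{thm:tree}\\
$1<c<2$ & $\frac c{2-c}+\varepsilon$ & $O(T\log n\log^2\Delta)$ time, greedy search & Theorem~\ref{thm:threshold}\\
\bottomrule
\end{tabular}
\end{table}

We next determine when navigable graphs, and the doubling constant, capture the optimum.

\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}
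\item[(a)] Fix $1<c<2$ and $1<\alpha<1/(c-1)$, and let $T=\OPT_c$. The sparsest $\alpha$-navigable graph on $P$ has maximum out-degree $O(T\log n\log\Delta)$. Moreover, $\lambda\le(3T)^{\ceil{\log_{1/(c-1)}4}}$.
\item[(b)] For infinitely many $n$ there is a metric $X=P$ with $\OPT_2=O(\log n)$ and $\lambda=\Omega(n)$. On this metric, greedy search with any graph and any start vertex needs $\Omega(n/\log n)$ probes to guarantee any finite ratio.
\end{enumerate}
\end{theorem}

Part (a) and~\cite{IX} justify minimizing sparsity when high accuracy is wanted. As $\alpha$ approaches $1/(c-1)$, the ratio of greedy search approaches $c/(2-c)$. Thus a navigable graph with error about $2\varepsilon$ competes with every algorithm of error $\varepsilon$. Since $\OPT_c\le\lambda^{O(1)}\log n$ for fixed $c>1$~\cite{HM}, the theorem also shows that the characterization of~\cite{KL} holds for all $1<c<2$ and fails for all $c\ge2$.

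Finally, we show that the losses in our algorithms are necessary. Both results hold with $X=P$.

\begin{theorem}\label{thm:np}
There is a constant $\varepsilon_0>0$ such that, unless $\mathrm P=\mathrm{NP}$, no deterministic polynomial-time algorithm answers all queries $\sfd(\cdot,t)$, $t\in P$, exactly with at most $\varepsilon_0\ln n\cdot\OPT_2$ probes on all sufficiently large metrics.
\end{theorem}

Any finite ratio forces an exact answer on these queries, and $\OPT_c(0)\le\OPT_2$. Hence the logarithm in Theorem~\ref{thm:main} is necessary for every $c$.

A \emph{search tree} probes one point at each internal node and branches according to an arbitrary partition of the possible answers. At a leaf it returns one of the probed points, chosen in any way. The structure of Theorem~\ref{thm:tree} is a search tree.

\begin{theorem}\label{thm:treelb}
Fix $\rho>0$. Let $c\ge3$, let $n$ be sufficiently large, and let $T$ be an integer with $\ln^3n\le T\le n^{1/3}$. Each of the following holds on some $n$-point metric with $\OPT_c\le T$, for all search trees of depth less than $\sqrt n/4$.
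\begin{enumerate}
\item[(a)] A tree with at most $n^{1+\rho}$ leaves has ratio $\Omega(c\log\log T)$.
\item[(b)] A tree with ratio less than $2c-1$ has more than $n^{T^{1/4}/4}$ leaves.
\end{enumerate}
\end{theorem}

\subsection{Technical Overview.}

\paragraph{Warm-up: queries from the dataset.}
If $q^\star=0$, we must identify one of $n$ objects from exact test results. An algorithm with $T$ probes implies that every candidate set has a test all of whose outcomes eliminate about a $1/T$ fraction. Greedy splitting is therefore an $O(\log n)$-approximation, a classical fact about decision trees~\cite{AMMRS,Hegedus}. For general queries, every answer may be shifted by as much as the unknown $q^\star$. Many outputs may then be correct, and an algorithm can succeed without identifying anything.

\paragraph{A query built from quantiles.}
Let $V$ be the set of remaining candidates. For each $u$, list the distances from $u$ to $V$ and trim about a $1/(3T)$ fraction from each end. Let $2w$ be the largest range that remains. Probing the corresponding $u$ proves that one of the two ends is at distance at least $w$ from the query. This is progress if we already hold a data point within $cw$ of the query.

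The key lemma supplies the missing case: some ball of radius $(c-1)w$ contains a $1/(3T)$ fraction of $V$. Its center is either within $cw$ of the query, or a $c$-approximate substitute for every point of the ball.

To prove the lemma, add $w$ to the lower end of each trimmed range. The resulting function satisfies both triangle inequalities, so it is a query. If there is no dense ball, this query is farther than $cw$ from all of $P$. Yet it can be moved to within $w$ of a random $t\in V$ so that any fixed probe is unlikely to notice. This defeats every algorithm with $T$ probes. The algorithm and the adversary need the same radius $(c-1)w$, which is why nothing is lost in $c$.

\paragraph{Fast queries.}
Tabulating all executions of this algorithm could take exponential space, because the outcomes of a probe leave heavily overlapping candidate sets. We control the overlap with Indyk's dichotomy between dense balls and cuts, and with his doubly exponential sequence of quantiles~\cite{Indyk}; see~\cite{ANNRW} for a version based on spectral gaps of the ambient space. In $\ell_\infty^d$, the dense ball comes from a union bound over the coordinates. In a general metric, it comes from our key lemma. A three-way branch lets a single tree handle all distance scales.

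\section{Logarithmic Approximation of the Optimal Search.}

\subsection{Algorithm Description.}

Let $V\subseteq P$, $1\le k\le|V|$ and $u\in X$. Let $\lo_k(u)$ and $\hi_k(u)$ be the $k$-th smallest and the $k$-th largest of the numbers $\sfd(u,t)$, $t\in V$, counted with multiplicity. The set $V$ will be clear from context. Define
\[
a_k(V)=\min_{p\in P}\lo_k(p),\qquad
w_k(V)=\max_{u\in X}\frac{\hi_k(u)-\lo_k(u)}2 .
\]
Thus $a_k(V)$ is the least radius of a ball centered in $P$ that contains $k$ points of $V$. If $k\le(|V|+1)/2$, then $w_k(V)\ge0$.

Algorithm~\ref{alg:main} makes one \emph{pass} for each value of $K$. A pass consists of \emph{rounds}, each of which is a ball round or a cut round. Ties are broken arbitrarily.

\begin{algorithm}[ht]
\caption{QuantileSearch$(X,P,\sfd,c,q)$}\label{alg:main}
\For{$K=2,4,8,\dots$}{
 $V\gets P$, $W\gets\infty$\;
 \While{$V\neq\emptyset$}{
  $k\gets\ceil{|V|/K}$, $a\gets a_k(V)$, $w\gets w_k(V)$\;
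  Probe a point $p\in P$ attaining $a$ and a point $u\in X$ attaining $w$\;
  \eIf{$a\le(c-1)w$ and $q(p)\ge cw$}{
   (\emph{Ball round.}) Remove from $V$ the $k$ points nearest to $p$\;
  }{
   (\emph{Cut round.}) If $q(u)\ge\lo_k(u)+w$, remove from $V$ the $k$ points nearest to $u$; otherwise remove the $k$ points farthest from $u$\;
   $W\gets\min\{W,w\}$\;
  }
 }
 Let $b$ minimize $q$ among the points of $P$ probed so far\;
 \lIf{$q(b)\le cW$}{\KwRet{$b$}}
}
\end{algorithm}

\subsection{Running Time.}

Each round multiplies $|V|$ by at most $1-1/K<e^{-1/K}$. A pass therefore has at most $K\ceil{\ln n}$ rounds and makes at most $2K\ceil{\ln n}$ probes. With linear-time selection, a round takes $O(N|V|)$ time. Summing the geometric series, a pass takes $O(NnK)$ time.

\subsection{Proof of Correctness.}

\begin{lemma}\label{lem:remove}
A point $t$ removed in a ball round satisfies $q(p)\le c\,q(t)$. A point $t$ removed in a cut round satisfies $q(t)\ge w$. Consequently, any point returned by Algorithm~\ref{alg:main} is a $c$-ANN.
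\end{lemma}

\begin{proof}
In a ball round, $\sfd(p,t)\le(c-1)w$ and $w\le q(p)/c$, so
\[
q(t)\ge q(p)-(c-1)w\ge q(p)/c.
\]
In a cut round, put $\theta=\lo_k(u)+w=\hi_k(u)-w$. Either $q(u)\ge\theta$ and $\sfd(u,t)\le\theta-w$, or $q(u)<\theta$ and $\sfd(u,t)\ge\theta+w$. In both cases \eqref{eq:query} gives $q(t)\ge|q(u)-\sfd(u,t)|\ge w$.

Suppose that a pass returns $b$. Every $t\in P$ was removed in that pass. If this happened in a ball round, then $q(b)\le q(p)\le c\,q(t)$. Otherwise $q(b)\le cW\le cw\le c\,q(t)$.
\end{proof}

Only one kind of subset can prevent a pass from returning.

\begin{definition}
Fix $c\ge1$. For an integer $K\ge2$ and $r\in[0,\infty]$, a nonempty set $V\subseteq P$ is \emph{$(K,r)$-concentrated} if, with $k=\ceil{|V|/K}$,
\[
w_k(V)\le r\qquad\text{and}\qquad a_k(V)>(c-1)\,w_k(V).
\]
\end{definition}

\begin{lemma}\label{lem:pass}
If $P$ has no $(K,r)$-concentrated subset and $q^\star\le r$, then a pass with parameter $K$ returns.
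\end{lemma}

\begin{proof}
In every round, $w>r\ge q^\star$ or $a\le(c-1)w$. In a cut round, the second alternative implies $q(p)<cw$. Hence every cut round satisfies
\begin{equation}\label{eq:cut}
w>q^\star\qquad\text{or}\qquad q(b)<cw.
\end{equation}
Consider the round that removes a nearest neighbor. If it is a ball round, Lemma~\ref{lem:remove} gives $q(b)\le cq^\star$. If it is a cut round, the same lemma gives $w\le q^\star$, and \eqref{eq:cut} again yields $q(b)\le cq^\star$. It follows that both alternatives in \eqref{eq:cut} imply $q(b)\le cw$. This holds for every cut round, so $q(b)\le cW$.
\end{proof}

\subsection{Comparison with the Optimum.}

\begin{lemma}[Dense Ball]\label{lem:key}
Let $c\ge1$, $r\in[0,\infty]$ and $T\ge\OPT_c(r)$. Let $V\subseteq P$, and let $k\ge1$ be an integer with $3T(k-1)<|V|$. If $w_k(V)\le r$, then
\[
a_k(V)\le(c-1)\,w_k(V).
\]
\end{lemma}

\begin{proof}
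Write $a=a_k(V)$ and $w=w_k(V)$. Since $T\ge1$, we have $k\le(|V|+2)/3\le(|V|+1)/2$, and so $w\ge0$. For $u\in X$ and $t\in V$, define
\[
f(u)=\lo_k(u)+w,\qquad
f_t(u)=\operatorname{median}\{\sfd(u,t)-w,\ f(u),\ \sfd(u,t)+w\}.
\]

\begin{claim}
The functions $f$ and $f_t$ are queries, and $f_t(t)\le w$.
\end{claim}

\begin{proof}[Proof of claim]
A pointwise order statistic of $1$-Lipschitz functions is $1$-Lipschitz. This gives the first inequality of \eqref{eq:query} for $f$, and then for $f_t$.

Fix $u,v\in X$. At least $k$ points $s\in V$ have $\sfd(v,s)\le\lo_k(v)$, and at most $k-1$ have $\sfd(u,s)>\hi_k(u)$. Choosing $s$ in the first set but not the second gives
\[
\sfd(u,v)\le\hi_k(u)+\lo_k(v)\le\lo_k(u)+2w+\lo_k(v)=f(u)+f(v).
\]
Thus $f$ is a query. If $f_t(u)\ge f(u)$ and $f_t(v)\ge f(v)$, the same inequality follows for $f_t$. Otherwise assume by symmetry that $f_t(u)<f(u)$. Then $f_t(u)=\sfd(u,t)+w$, while $f_t(v)\ge\sfd(v,t)-w$ always holds. Hence
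\[
f_t(u)+f_t(v)\ge\sfd(u,t)+\sfd(v,t)\ge\sfd(u,v).
\]
Finally, $f_t(t)\le\sfd(t,t)+w=w$.
\end{proof}

\begin{claim}\label{claim:few}
For every $u\in X$, at most $2(k-1)$ points $t\in V$ have $f_t(u)\ne f(u)$.
\end{claim}

\begin{proof}[Proof of claim]
If $f_t(u)\ne f(u)$, then $|f(u)-\sfd(u,t)|>w$. Thus either $\sfd(u,t)<\lo_k(u)$ or $\sfd(u,t)>\lo_k(u)+2w\ge\hi_k(u)$. Each case holds for at most $k-1$ points.
\end{proof}

Suppose that $a>(c-1)w$, and take an algorithm attaining $\OPT_c(r)$. Since $f_t(t)\le w\le r$, it succeeds on each $f_t$ with probability at least $2/3$.

Fix its random choices and run it on $f$. It probes a set $S$ with $|S|\le T$ and returns some $p\in S\cap P$. By Claim~\ref{claim:few}, the functions $f_t$ and $f$ agree on $S$ for all but at most $2(k-1)T<\frac23|V|$ points $t\in V$. Whenever they agree, the algorithm also returns $p$ on $f_t$. This answer is wrong, because
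\[
f_t(p)=f(p)\ge a+w>cw\ge c\,f_t(t).
\]
Averaging over the random choices and over $t\in V$, the success probability is less than $2/3$, a contradiction.
\end{proof}

\subsection{Combining the Two Bounds.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness follows from Lemma~\ref{lem:remove}. Let $T=\OPT_c(q^\star)$. If $K\ge3T$, $V\neq\emptyset$ and $k=\ceil{|V|/K}$, then $3T(k-1)<|V|$. By Lemma~\ref{lem:key}, no subset is $(K,q^\star)$-concentrated, so the pass returns by Lemma~\ref{lem:pass}. The last value of $K$ is therefore less than $6T$, and the values used sum to less than $12T$. The algorithm makes at most $24T\ceil{\ln n}$ probes and takes $O(NnT)$ time.
\end{proof}

\begin{corollary}\label{cor:char}
Let $\kappa$ be the least integer $K\ge2$ for which $P$ has no $(K,r)$-concentrated subset. Then
\[
\kappa/3\le\OPT_c(r)\le2\kappa\ceil{\ln n}.
\]
\end{corollary}

\begin{proof}
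By Lemma~\ref{lem:key}, no subset is $(3\OPT_c(r),r)$-concentrated. For the upper bound, run a single pass with $K=\kappa$ and apply Lemmas~\ref{lem:remove} and~\ref{lem:pass}.
\end{proof}

\section{Bicriteria Approximation with Fast Queries.}

\subsection{Algorithm Description.}

Let $\rho',\delta,h$ be as in Theorem~\ref{thm:tree}. Set $\gamma_j=2^{-(1+\rho)^j}$ for $0\le j<h$, and set $\gamma_h=\delta$. Then
\begin{equation}\label{eq:gamma}
\tfrac12=\gamma_0>\dots>\gamma_h=\delta,\qquad
\gamma_j^{1+\rho}\le\gamma_{j+1},\qquad
\delta^\rho\le\rho'/2 .
\end{equation}

\paragraph{The construction.}
Each node is built from a set $V\subseteq P$, starting with $V=P$ at the root. The empty set gives an empty leaf. Otherwise let $m=|V|$ and $k_j=\lfloor\gamma_jm\rfloor+1$.

Choose $p\in P$ minimizing $\hi_{k_h}(p)$, and call the minimum $R$. Let $Z$ consist of the $k_h-1$ points of $V$ farthest from $p$. Every point of $V\setminus Z$ is within distance $R$ of $p$.

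Let $2g$ be the largest of the gaps
\[
\lo_{k_j}(u)-\lo_{k_{j+1}}(u),\qquad
\hi_{k_{j+1}}(u)-\hi_{k_j}(u)\qquad(u\in X,\ 0\le j<h).
\]
If $g=0$, the node is a leaf storing $p$. Otherwise take $u$ and $j$ attaining the maximum, and let $\theta$ be the midpoint of that gap. Sort $V$ by distance from $u$, in increasing order for a gap of the first kind and in decreasing order for one of the second kind. Let $A$ be the first $k_{j+1}$ points, and let $B$ be the points in positions $k_j,\dots,m$. The distances from $u$ to $A$ and to $B$ lie on opposite sides of $\theta$, and each differs from $\theta$ by at least $g$. The node stores $p,R+g,u,\theta$ and has three children, built from
\[
V\setminus A,\qquad V\setminus B,\qquad Z.
\]

\paragraph{The search.}
At a nonempty node, probe $p$, and stop if the node is a leaf. If $q(p)\ge R+g$, move to $Z$. Otherwise probe $u$ and discard whichever of $A,B$ lies on the other side of $\theta$ from $q(u)$, moving to $V\setminus A$ or $V\setminus B$ accordingly. If $q(u)=\theta$, either choice will do. When the search ends at a leaf, return the best point of $P$ probed on the way.

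\subsection{Space and Running Time.}

\begin{lemma}\label{lem:potential}
At every internal node, $\delta m<|A|\le|V\setminus B|\le m/2$ and $|Z|\le\delta m$. Moreover,
\[
|V\setminus A|^{1+\rho}+|V\setminus B|^{1+\rho}+|Z|^{1+\rho}\le m^{1+\rho}.
\]
\end{lemma}

\begin{proof}
Since $g>0$, the sets $A$ and $B$ are disjoint. We have $|A|=k_{j+1}>\gamma_{j+1}m$, $|V\setminus B|=k_j-1\le\gamma_jm$ and $|Z|=k_h-1\le\delta m$. This proves the first sentence.

Put $\ell=|A|/m\in(\delta,1/2]$. By concavity of $x^{\rho'}$,
\[
(1-\ell)^{1+\rho}\le(1-\ell)(1-\rho'\ell)\le1-\ell-\rho'\ell/2.
\]
By \eqref{eq:gamma}, $(|V\setminus B|/m)^{1+\rho}\le\gamma_{j+1}\le\ell$ and $(|Z|/m)^{1+\rho}\le\delta^{1+\rho}\le\rho'\ell/2$. The three bounds sum to $1$.
\end{proof}

By induction, any family of nodes in which none is an ancestor of another satisfies
\begin{equation}\label{eq:antichain}
\sum|V|\le\sum|V|^{1+\rho}\le n^{1+\rho}.
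\end{equation}
In particular, there are at most $n^{1+\rho}$ nonempty leaves. Every internal node has at least two nonempty children, so the tree has $O(n^{1+\rho})$ nodes, each of constant size. Every child has at most $(1-\delta)m$ points, so a query takes $O(\delta^{-1}\log n)$ time.

During the construction we keep, for each $u\in X$, a balanced tree of $V$ ordered by distance from $u$ and supporting selection by rank. Choosing the parameters of a node takes $O(Nh\log n)$ time. Call the children $V\setminus B$ and $Z$ \emph{light}. We build their balanced trees from scratch, and obtain those of $V\setminus A$ by deleting $A$. Since $|A|\le|V\setminus B|$, this costs $O(N\log n)$ per point of a light child.

A light child is at most half as large as its parent, so a path from the root contains at most $\log_2n$ light nodes. For each $i$, the nodes that are the $i$-th light node on their path satisfy \eqref{eq:antichain}. The light nodes thus have total size at most $n^{1+\rho}\log_2n$, which gives the stated construction time.

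\subsection{Bicriteria Approximation.}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
It remains to bound the ratio. Suppose that $\OPT_c(2hq^\star)\le T$. Let $t$ be a nearest neighbor of $q$, and consider the last node on the search path whose set $V$ contains $t$.

If this node is internal, we claim that
\begin{equation}\label{eq:last}
g\le q^\star\qquad\text{and}\qquad q(p)\le q^\star+R.
\end{equation}
If the search moves to $Z$, then $\sfd(p,t)\le R$, so $R+g\le q(p)\le q^\star+R$. Otherwise $t$ lies in the discarded set, so $q^\star\ge|q(u)-\sfd(u,t)|\ge g$ and $q(p)<R+g\le R+q^\star$. This proves \eqref{eq:last}. If the node is a leaf, then $g=0\le q^\star$ as well.

Since $k_0>m/2$, we have $\hi_{k_0}(v)\le\lo_{k_0}(v)$ for every $v\in X$. Summing the $2h$ gaps of $v$ gives $\hi_{k_h}(v)-\lo_{k_h}(v)\le4hg$. Hence
\[
w:=w_{k_h}(V)\le2hg\le2hq^\star .
\]
As $3T(k_h-1)\le3T\delta m<m$, Lemma~\ref{lem:key} applies with $r=2hq^\star$. It gives $p'\in P$ with $\lo_{k_h}(p')\le(c-1)w$. Therefore
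\[
R\le\hi_{k_h}(p')\le(c-1)w+2w\le2h(c+1)g.
\]
If the node is internal, \eqref{eq:last} yields $q(p)\le(1+2h(c+1))q^\star$. If it is a leaf, then $R=0$, so $V\setminus Z\subseteq\{p\}$. Since $|V\setminus Z|\ge3m/4$, this forces $m=1$ and $p=t$.
\end{proof}

\section{The Threshold for Navigable Graphs.}

\subsection{Ratios Below Two.}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Let $V\subseteq P$ be nonempty with diameter at most $D$. Then $w_k(V)\le D/2$ for every $k$. Lemma~\ref{lem:key} with $r=\infty$ and $k=\ceil{|V|/(3T)}$ gives the following statement.
\begin{quote}
$(*)$ Some ball of radius $(c-1)D/2$ centered in $P$ contains at least $|V|/(3T)$ points of $V$.
\end{quote}

Put $\eta=1/(\alpha(c-1))>1$ and fix $s\in P$. Partition $P\setminus\{s\}$ into $O(\log\Delta)$ annuli of the form $\{t:R/\eta<\sfd(s,t)\le R\}$. Such an annulus has diameter at most $2R$. Applying $(*)$ repeatedly to its uncovered part covers it by at most $3T\ceil{\ln n}$ balls of radius $(c-1)R$. Add an edge from $s$ to each center. If $t$ is covered by the center $p$, then
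\[
\sfd(p,t)\le(c-1)R=\frac R{\eta\alpha}<\frac{\sfd(s,t)}\alpha .
\]
The resulting graph is $\alpha$-navigable and has the claimed degree. The constraints of different sources are independent, so a sparsest graph minimizes every out-degree and obeys the same bound.

For the doubling constant, take a ball of radius $R$ in $P$ and a maximal subset $Y$ of it with pairwise distances greater than $R/2$. The balls of radius $R/2$ around $Y$ cover it. Applying $(*)$ to nested subsets $i$ times gives at least $|Y|/(3T)^i$ points of $Y$ with diameter at most $2R(c-1)^i$. For $i=\ceil{\log_{1/(c-1)}4}$ this diameter is at most $R/2$, so only one point remains. Hence $|Y|\le(3T)^i$.
\end{proof}

\subsection{Separation at Two.}\label{sec:star}

Krauthgamer and Lee~\cite{KL} observed that outside points can make a hard subset easy to search. We use this idea in the following form, here and in the next section.

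A \emph{star metric} consists of groups, each with one \emph{center} and some \emph{members}. Within a group, the center is at distance $1$ from the members, and the members are at distance $2$ from each other. Two members of different groups are at distance $3$ if we declare them \emph{linked}, and at distance $5$ otherwise. All other distances between groups are $4$.

This is a metric. Each group is a star, and a triangle meeting three groups has all sides in $[3,5]$. If $x,x'$ share a group and $y$ lies outside it, then
\[
|\sfd(x,y)-\sfd(x',y)|\le\sfd(x,x')\le\sfd(x,y)+\sfd(x',y).
\]
Every query $q$ has the following two properties.
\begin{enumerate}
\item[(S1)] If a member $x$ has $q(x)<1$, then a member $y$ of another group has $q(y)<4$ exactly when it is linked to $x$. Indeed, $|q(y)-\sfd(x,y)|<1$.
\item[(S2)] If a member $x$ has $q(x)\ge1$, then its center $o$ has $q(o)\le q(x)+1\le2q(x)$.
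\end{enumerate}
By (S2), we find a $2$-ANN if we probe all centers and all members $x$ with $q(x)<1$. Each group has at most one such member.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
Take two groups. The members of the first are the strings in $\{0,1\}^b$. The members of the second are $z_1,\dots,z_b$, where $z_i$ is linked to the strings whose $i$-th bit is $1$. Then $n=2^b+b+2$, and the unit ball around the first center shows that $\lambda\ge2^b$.

Probe both centers and all $z_i$. By (S1), the answers spell the only string that can have $q<1$, and we probe it as well. Thus $\OPT_2\le b+3$.

Now fix a graph and a start vertex $s$. Let $Y$ contain $s$ and the $b+2$ points that are not strings. For each of the latter, also include its first out-neighbor among the strings in the tie-breaking order, if it has one. Then $|Y|\le2b+5$.

On the query $\sfd(\cdot,t)$ for a string $t\ne s$, a search with finite ratio must probe $t$. All other strings are equally far from this query. Until it probes $t$, the search therefore never moves from a string to a string, and it enters the strings only at points of $Y$. So it stays in $Y$, and first probes $t$ while scanning the out-neighbors of a vertex of $Y$. Some vertex of $Y$ plays this role for at least $(2^b-1)/(2b+5)$ strings, and scanning it costs $\Omega(n/\log n)$ probes.
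\end{proof}

\section{Hardness Proofs.}

\subsection{The Logarithmic Factor.}

We adapt the reduction of Laber and Nogueira~\cite{LN} for minimum-height decision trees.

\begin{lemma}[\cite{DS}]\label{lem:sc}
It is NP-hard to approximate Set Cover within a factor $\frac12\ln|\mathcal U|$ on instances $(\mathcal U,\mathcal F)$ with $|\mathcal F|\le|\mathcal U|^{O(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Take a feasible instance with optimum $C^\star$, and let $M=|\mathcal U|+|\mathcal F|$ be large. Form the disjoint union of $M$ copies, whose optimum is $MC^\star$. Give its elements distinct names of $b=O(\log M)$ bits.

\paragraph{Reduction from Set Cover.}
We build a star metric with three groups.
\begin{enumerate}
\item The members of the first group are the elements.
\item The members of the second group are \emph{tests} $y_{S,j}$, one for each set $S$ and each $0\le j\le b$. The test $y_{S,0}$ is linked to all elements of $S$. For $j\ge1$, the test $y_{S,j}$ is linked to the elements of $S$ whose $j$-th bit is $1$.
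\item Give the tests distinct names of $O(\log M)$ bits. The third group has a member $z_i$ for each bit position, linked to the tests whose $i$-th bit is $1$.
\end{enumerate}
The metric has $n\le M^3$ points.

To answer a query, probe the three centers and all $z_i$, and then the test whose name they spell, if there is one. Next probe $y_{S,0}$ for all $S$ in an optimal cover. If some answer is below $4$, choose one such $S$, probe $y_{S,1},\dots,y_{S,b}$, and probe the element that they spell, if there is one. By (S1), every member with $q<1$ is probed. Hence
\[
\OPT_2\le MC^\star+O(\log M)\le2MC^\star.
\]

\paragraph{Approximation analysis.}
Suppose that an algorithm as in the theorem exists. Say that a probe \emph{hits} an element $e$ if it is $e$ or a test linked to $e$. Simulate the algorithm, answering $2$ for elements, $1$ for their center, $4$ for the other centers, and $5$ for all remaining points. Stop as soon as every element has been hit.

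As long as $e$ has not been hit, the answers agree with the query $\sfd(\cdot,e)$, on which the algorithm must probe $e$. So the algorithm cannot halt before we stop it. If $e$ is an element hit last, then all simulated probes are also made on the query $\sfd(\cdot,e)$. The simulation therefore takes polynomial time and makes at most
\[
\varepsilon_0\ln n\cdot\OPT_2\le6\varepsilon_0MC^\star\ln M
\]
probes. The elements hit by one probe lie in a single set, so we obtain a cover of the union of at most this size. One of the $M$ copies receives at most $6\varepsilon_0C^\star\ln M$ sets. Since $M\le|\mathcal U|^{O(1)}$, this contradicts Lemma~\ref{lem:sc} for small $\varepsilon_0$, unless $\mathrm P=\mathrm{NP}$.
\end{proof}

\subsection{The Bicriteria Loss of Search Trees.}

We use product distributions with doubly exponential tails, following the $\ell_\infty$ lower bound of Andoni, Croitoru, and P\u{a}tra\c{s}cu~\cite{ACP}. In addition, we must keep $\OPT_c$ small while gaining a factor of order $c$ in the ratio.

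\begin{lemma}\label{lem:product}
Let $c,n,T$ be as in Theorem~\ref{thm:treelb}, let $1\le H\le\ln n$ be an integer, and let $s\ge1$. Suppose that distributions $\pi$ on $\{0,\dots,H\}$ and $\sigma$ on $\{0,\dots,H-1\}$ satisfy $\pi(0)\pi(H)\ge T^{-1/2}$ and
\begin{equation}\label{eq:expand}
\pi\bigl(I\cup(I+1)\bigr)^s\ge\sigma(I)\qquad\text{for all }I\subseteq\{0,\dots,H-1\}.
\end{equation}
Then on some $n$-point metric with $\OPT_c\le T$, every search tree of depth less than $\sqrt n/4$ and ratio less than $1+(c-1)H$ has more than $n^{s/2}$ leaves.
\end{lemma}

\begin{proof}
Put $m=T-2$ and draw $n-m\ge n/2$ independent strings from $\pi^m$. We need two properties.
\begin{enumerate}
\item[(i)] Every two strings differ by $H$ in some coordinate.
\item[(ii)] Every product set of $\pi^m$-measure at least $n^{-1/2}$ contains at least $\sqrt n/4$ strings.
\end{enumerate}
Property (i) fails with probability at most $n^2e^{-m/\sqrt T}=o(1)$. By Chernoff and union bounds, (ii) fails with probability at most $2^{(H+1)m}e^{-\sqrt n/16}=o(1)$. Fix strings with both properties.

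Let $D=(c-1)H/2\ge H$. The metric consists of the strings and $m$ further points $u_1,\dots,u_m$. Set $\sfd(u_i,t)=D+t_i$ for each string $t$, and let all other pairs of distinct points be at distance $D$. All nonzero distances lie in $[D,2D]$, so this is a metric.

To find a $c$-ANN, first probe all $u_i$. By (i), at most one string $t$ satisfies $|q(u_i)-\sfd(u_i,t)|<H/2$ for all $i$. Probe it if it exists, and also probe an arbitrary string $t_0$. Every unprobed string $t$ has $q(t)\ge H/2$, so $q(t_0)\le q(t)+D\le c\,q(t)$. Hence $\OPT_c\le m+2=T$.

Now suppose that a tree with ratio less than $1+(c-1)H=2D+1$ has at most $n^{s/2}$ leaves. For $y\in\{0,\dots,H-1\}^m$, define
\[
q_y(u_i)=D+y_i+\tfrac12,\qquad q_y(t)=D+\tfrac12\quad\text{for every string }t.
\]
These values lie in $[D,2D]$, so $q_y$ is a query. Each answer depends on at most one coordinate of $y$. Thus the vectors $y$ reaching a given leaf form a product set $\prod_iI_i$. Choose a leaf for which this set has $\sigma^m$-measure at least $n^{-s/2}$. By \eqref{eq:expand} and (ii), at least $\sqrt n/4$ strings lie in $\prod_i(I_i\cup(I_i+1))$.

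For each such string $t$, choose $y\in\prod_iI_i$ with $t_i\in\{y_i,y_i+1\}$ for all $i$. Then $|q_y(v)-\sfd(v,t)|\le1/2$ for all $v\ne t$, so lowering $q_y(t)$ to $1/2$ gives another query. On this query, every answer other than $t$ has ratio at least $2D+1$. If the path to our leaf did not probe $t$, the new query would follow the same path and be answered incorrectly. Hence the path makes at least $\sqrt n/4$ probes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treelb}]
For (a), put $s=2(1+\rho)$, $x_1=1/4$ and $x_{i+1}=x_i^s/(4s)$. Then $x_i^{2s}\le x_{i+1}\le x_i^2$. Let $H$ be the largest index with $x_H\ge2T^{-1/2}$, so that $H=\Theta(\log\log T)$. Define
\[
\pi(i)=x_i\quad(1\le i\le H),\qquad \sigma(i)=x_i^s/2\quad(1\le i<H),
\]
and put the remaining mass of each distribution on $0$. Since $\pi(0)\ge1/2$, we have $\pi(0)\pi(H)\ge T^{-1/2}$.

We check \eqref{eq:expand}, which is immediate when $I$ is empty or the whole range. Otherwise write $J=I\cup(I+1)$. If $0\notin I$ and $i=\min I$, then $\sigma(I)\le x_i^s\le\pi(J)^s$. If $0\in I$, let $i$ be the least index missing from $I$. Then $J\supseteq\{0,\dots,i\}$, and Bernoulli's inequality gives
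\[
\pi(J)^s\ge(1-2x_{i+1})^s\ge1-2sx_{i+1}=1-\sigma(i)\ge\sigma(I).
\]
By Lemma~\ref{lem:product}, a tree with at most $n^{1+\rho}$ leaves has ratio at least $1+(c-1)H=\Omega(c\log\log T)$.

For (b), take $H=2$ and $x=T^{-1/4}$. Let $\pi=(x,1-2x,x)$, $\sigma=(\frac12,\frac12)$ and $s=1/(2x)$. Then $\pi(0)\pi(2)=T^{-1/2}$, and \eqref{eq:expand} holds because $(1-x)^s\ge1/2$. Lemma~\ref{lem:product} shows that a ratio below $2c-1$ requires more than $n^{T^{1/4}/4}$ leaves.
\end{proof}

\section*{Disclosure of AI Use.}
The results, proofs and text of this paper were produced by an AI system, taking~\cite{CZa} as a starting point.

\begin{thebibliography}{99}\small

\bibitem{ACP} A.~Andoni, D.~Croitoru, and M.~P\u{a}tra\c{s}cu. Hardness of nearest neighbor under L-infinity. In \emph{FOCS}, 2008.

\bibitem{ANNRW} A.~Andoni, A.~Naor, A.~Nikolov, I.~Razenshteyn, and E.~Waingarten. Data-dependent hashing via nonlinear spectral gaps. In \emph{STOC}, 2018.

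\bibitem{AMMRS} E.~Arkin, H.~Meijer, J.~Mitchell, D.~Rappaport, and S.~Skiena. Decision trees for geometric models. \emph{Int. J. Comput. Geom. Appl.}, 1998.

\bibitem{CNBM} E.~Ch\'avez, G.~Navarro, R.~Baeza-Yates, and J.~L. Marroqu\'in. Searching in metric spaces. \emph{ACM Comput. Surv.}, 2001.

\bibitem{CZa} H.~Chen and T.~Zhang. Bicriteria approximate navigable graphs in general metrics. arXiv:2610.34302, 2026.

\bibitem{CZb} H.~Chen and T.~Zhang. Nearly optimal sparse navigable graphs in general metrics. arXiv:2610.40146, 2026.

\bibitem{Conway} A.~Conway, L.~Dhulipala, M.~Farach-Colton, R.~Johnson, B.~Landrum, C.~Musco, Y.~Shechter, T.~Suel, and R.~Wen. Efficiently constructing sparse navigable graphs. In \emph{SODA}, 2026.

\bibitem{Conway2} A.~Conway, L.~Dhulipala, M.~Farach-Colton, B.~Landrum, C.~Musco, Y.~Shechter, T.~Suel, and R.~Wen. Fast sparse $\alpha$-navigable graph construction with improved resource augmentation. arXiv:2610.38205, 2026.

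\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.

\bibitem{HM} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM J. Comput.}, 2006.

\bibitem{Hegedus} T.~Heged\H{u}s. Generalized teaching dimensions and the query complexity of learning. In \emph{COLT}, 1995.

\bibitem{Hetland} M.~L. Hetland. Optimal metric search is equivalent to the minimum dominating set problem. arXiv:2008.09607, 2020.

\bibitem{Indyk} P.~Indyk. On approximate nearest neighbors under $\ell_\infty$ norm. \emph{J. Comput. Syst. Sci.}, 2001.

\bibitem{IX} P.~Indyk and H.~Xu. Worst-case performance of popular approximate nearest neighbor search implementations: Guarantees and limitations. In \emph{NeurIPS}, 2023.

\bibitem{KPW} S.~Khanna, A.~Padaki, and E.~Waingarten. Sparse navigable graphs for nearest neighbor search: Algorithms and hardness. In \emph{SODA}, 2026.

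\bibitem{KL} R.~Krauthgamer and J.~R. Lee. The black-box complexity of nearest-neighbor search. \emph{Theor. Comput. Sci.}, 2005.

\bibitem{LN} E.~S. Laber and L.~T. Nogueira. On the hardness of the minimum height decision tree problem. \emph{Discrete Appl. Math.}, 2004.

\bibitem{MY} Y.~Malkov and D.~Yashunin. Efficient and robust approximate nearest neighbor search using hierarchical navigable small world graphs. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 2020.

\bibitem{Pestov} V.~Pestov. On the geometry of similarity search: Dimensionality curse and concentration of measure. \emph{Inf. Process. Lett.}, 2000.

\bibitem{DiskANN} S.~J. Subramanya, Devvrit, R.~Kadekodi, R.~Krishnaswamy, and H.~V. Simhadri. DiskANN: Fast accurate billion-point nearest neighbor search on a single node. In \emph{NeurIPS}, 2019.

\bibitem{Vidal} E.~Vidal. An algorithm for finding nearest neighbours in (approximately) constant average time. \emph{Pattern Recognit. Lett.}, 1986.

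\bibitem{VP} I.~Volnyansky and V.~Pestov. Curse of dimensionality in pivot-based indexes. arXiv:0906.0391, 2009.

\end{thebibliography}
\end{document}
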